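\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\re}{\mathrm{e}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title[Vertical Velocity beneath Stokes Waves]{On the Vertical Velocity beneath Stokes Waves in Deep Water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Constantin conjectured that, along each streamline beneath a Stokes wave, the vertical velocity first increases and then decreases between the crest and the trough. We prove this for waves of every amplitude, including waves of extreme form, when the depth is infinite or at least twice the wavelength. In fact the vertical velocity is a strictly concave function of the velocity potential. In infinite depth we also locate its maxima. The conjecture remains open in shallower water.

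\section{Background}\label{sec_intro}
A Stokes wave is a symmetric periodic gravity wave that travels without change of form on an irrotational flow and has one crest and one trough in each period. Let $\lambda$ be its wavelength, $c$ its speed, and $(u,v)$ the fluid velocity. In the frame of the wave, the fluid occupies the region $-d<y<\eta(x)$. We put a crest at $x=0$ and the troughs at height $0$, so that $d\in(0,\infty]$ is the depth below the troughs. The stream function, defined by $\psi_x=v$ and $\psi_y=c-u$, is negative in the fluid and satisfies
\begin{subequations}\label{eqn_ww}
\begin{align}
  \Delta\psi&=0, & &-d<y<\eta(x),\\
  \psi=0,\quad \tfrac12\abs{\nabla\psi}^2+gy&=\text{const}, & &y=\eta(x),\label{eqn_bern}\\
  \psi&=-h, & &y=-d,\label{eqn_bed}
\end{align}
\end{subequations}
for a constant $h>0$. If $d=\infty$, we set $h=\infty$ and replace \eqref{eqn_bed} by $\nabla\psi\to(0,c)$ as $y\to-\infty$. Both $\eta$ and $\psi$ are even and $\lambda$-periodic in $x$, the gradient of $\psi$ is continuous up to the boundary, and $\eta'<0$ on $(0,\frac12\lambda)$.

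Much of the qualitative behavior of this flow is understood at all amplitudes. Between the crest line $x=0$ and the trough line $x=\frac12\lambda$, the vertical velocity is positive, the horizontal velocity decreases along streamlines, and the pressure is monotone in both coordinate directions \citep{c2006,cs2010}. For infinite depth, see \citet{h2006} and \citet{l2015}. \citet[Section 4.4]{c2011} singled out the monotonicity of $v$ as the main missing part of this description for smooth waves. He conjectured that, along each streamline, $v$ first increases away from the crest line and then decreases to zero at the trough line. The question is recorded as open by \citet{dz2022}, and related conjectures were drawn from computations by \citet{cl2012}. For small waves the answer can be read from Stokes' expansion. We know of no earlier proof for large waves in any depth. In this paper we prove the conjecture whenever $2\lambda\le d\le\infty$.

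\section{The Hodograph Problem and the Main Results}\label{sec_results}
We call a Stokes wave \emph{regular} if its surface is smooth and $\nabla\psi\ne0$ there. We call it \emph{extreme} if the same holds except at the crests, where $\nabla\psi=0$ and $\eta'(0^+)=-1/\sqrt3$. That a stagnant crest has this corner is Stokes' conjecture, proved by \citet{aft1982} and \citet{p2002}. For the existence theory, see \citet{kn1978}, \citet{at1981} and \citet{t1996}. From now on, a Stokes wave is a wave of either kind. It need not lie on any particular bifurcation branch.

Let $\phi$ be the conjugate of $\psi$ that vanishes on the crest line, and put
\[
  w=\phi+i\psi,\qquad W=\frac{dw}{d(x+iy)}=c-u+iv=q\re^{i\theta}.
\]
We choose units in which $g=1$ and $\phi=\pi$ on the trough line. Then $w$ maps the fluid between the crest and trough lines conformally onto
\[
  D=\{0<\phi<\pi,\ -h<\psi<0\}.
\]
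The Dirichlet integral of $\phi$ over this part of the fluid equals $\pi h$. Its integral over the rectangle below the trough level is at least $2\pi^2d/\lambda$, by the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{eqn_depth}
  h\ge 2\pi d/\lambda .
\end{equation}

We regard $W$ as a function of $w$ and use the following standard facts.
\begin{enumerate}
\item $W$ is $2\pi$-periodic and $W(-\bar w)=\overline{W(w)}$. It is real on the two vertical sides of $D$ and on the bed. It vanishes only at the crests of an extreme wave. If $h=\infty$, it is a holomorphic function of $\re^{-iw}$ that tends to $c>0$ as $\psi\to-\infty$.
\item By the maximum principle, $0<\theta<\frac12\pi$ in $D$ and on its open top side.
\item $W$ is analytic across the surface away from stagnation points \citep{lewy1952}. Differentiating \eqref{eqn_bern} gives
\begin{equation}\label{eqn_lc}
  q^2q_\phi=\sin\theta\qquad\text{on }\psi=0.
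\end{equation}
\item For an extreme wave,
\begin{equation}\label{eqn_corner}
  C^{-1}\abs{w}^{1/3}\le\abs{W}\le C\abs{w}^{1/3}\qquad\text{for small $\abs w$ with }\psi\le0 .
\end{equation}
On the surface this follows from \eqref{eqn_lc} and $\theta(0^+,0)=\pi/6$. It extends to the interior because $\log\abs W-\frac13\log\abs w$ has a bounded conjugate, and so is locally the Poisson integral of its boundary values.
\end{enumerate}
Here and below, $C$ may depend on the wave. Since $x_\phi=q^{-1}\cos\theta>0$, monotonicity along a streamline in $x$ is the same as monotonicity in $\phi$.

One might try to derive the conjecture from a similar property of the inclination $\theta$. Steep waves stand in the way. Their inclination exceeds $\pi/6$ \citep{m1997}, and asymptotic and numerical studies show that it oscillates about this value near the crest \citep{lf1977,cg1993}. We work instead with the analytic continuation of the flow above the surface. The singularities of this continuation were studied by \citet{g1973}, \citet{ta1991} and \citet{lu2016}. The closest rigorous work is that of \citet{pt2002,pt2004}. They continued the flow by means of an ordinary differential equation, as Lewy did, and showed that certain sign conditions persist. This gave them the log-convexity of the Fourier coefficients of $\theta$ and the existence of a convex extreme wave. Our argument starts from a variant of their construction. We need one derivative more than it provides: the boundary value of $v$ on the cut above the crest must be shown to be \emph{monotone}, and not only positive.

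Our results are as follows.

\begin{theorem}[Concavity]\label{thm_concave}
For every Stokes wave with $4\pi\le h\le\infty$, and in particular whenever $2\lambda\le d\le\infty$,
\[
  v_{\phi\phi}<0\qquad\text{for }0<\phi<\pi,\quad -h<\psi\le0 .
\]
\end{theorem}

\begin{theorem}[Constantin's conjecture in deep water]\label{thm_conj}
Under the same hypothesis, there is a real-analytic function $\phi_*\colon(-h,0]\to(0,\pi)$ such that, on each streamline above the bed,
\[
  v_\phi>0\quad\text{for }0<\phi<\phi_*(\psi),\qquad
  v_\phi<0\quad\text{for }\phi_*(\psi)<\phi<\pi .
\]
Thus $v$ rises strictly from zero to a single maximum and then falls strictly to zero. The vertical acceleration of the fluid is downward on the crest side of the curve $\phi=\phi_*(\psi)$ and upward on the trough side.
\end{theorem}

\begin{theorem}[Location of the maxima]\label{thm_loc}
If $h=\infty$, then for all $\psi\le0$,
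\[
  \arccos\re^{\psi}<\phi_*(\psi)<\tfrac12\pi,\qquad \phi_*'(\psi)<0 .
\]
Hence, as the depth increases, $\phi_*$ increases strictly to $\frac12\pi$.
\end{theorem}

The constant $4\pi$ has not been optimized. Some restriction on the depth is to be expected in Theorem \ref{thm_concave}: along a streamline of a solitary wave, $v$ is positive on a half-line and tends to zero, so it cannot be concave. We do not prove or disprove the conjecture for $h<4\pi$.

Section \ref{sec_concave} derives the three theorems from the monotonicity property mentioned above. That property holds in every depth and is proved in Section \ref{sec_mono}.

\section{The Concavity of the Vertical Velocity}\label{sec_concave}
Let
\[
  R=\{0<\phi<\pi,\ -h<\psi<h\},\qquad p(t)=W(-it),\qquad \ell=p'/p .
\]
Thus $R$ is obtained by reflecting $D$ in the surface, and $p(t)$ is the relative speed on the crest line at $\psi=-t$.

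\begin{theorem}[Monotone boundary values]\label{thm_mono}
Consider a Stokes wave with $0<h\le\infty$. Then
\begin{equation}\label{eqn_p}
  p'>0,\qquad (p^2)''\le0,\qquad \ell'\le-\ell/p^3\qquad\text{on }(0,h).
\end{equation}
The function $W$ continues holomorphically to $R$, where $v=\IM W$ satisfies $0<v\le C(1+\abs\psi)$. The boundary values of $v$ vanish on $\phi=\pi$, on the bed, and on $\{\phi=0,\ \psi<0\}$. If $h<\infty$, they are positive on the open top side of $R$. For almost every $T\in(0,h)$,
\[
  v(0^+,T)=m(T),
\]
where $m$ is continuous and nondecreasing, with $m(0^+)=0$. Wherever $m>0$, it is $C^1$ and
\begin{equation}\label{eqn_growth}
  \frac{m'(T)}{m(T)}\ge\frac15\Bigl(2T\,p(T)^{-3/2}+\sqrt{2T}\Bigr)^{-2}.
\end{equation}
\end{theorem}

We assume this theorem for the rest of the section. By the bound on $v$ and Fatou's theorem, $v$ is the Poisson integral over $\partial R$ of its boundary values. When $h=\infty$, this follows by applying the bounded case to long rectangles, whose ends contribute an exponentially small amount.

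Suppose first that $h=\infty$. The Poisson formula for a strip reads
\[
  v(\phi,\psi)=\frac1{2\pi}\int_0^\infty\frac{\sin\phi}{\cosh\tau-\cos\phi}\,m(T)\,dT,\qquad \tau=T-\psi .
\]
In particular $m\not\equiv0$. We have the identity
\[
  \partial_\phi\frac{\sin\phi}{\cosh\tau-\cos\phi}=-\partial_\tau\frac{\sinh\tau}{\cosh\tau-\cos\phi}.
\]
Since $m(0^+)=0$ and $m$ grows at most linearly, integration by parts gives, for $\psi\le0$ and $0<\phi<\pi$,
\begin{equation}\label{eqn_vphi}
  v_\phi=\frac1{2\pi}\int_0^\infty\Bigl[\frac{\sinh\tau}{\cosh\tau-\cos\phi}-1\Bigr]\,dm(T).
\end{equation}
Here $\tau>0$, and $dm$ is a nonzero nonnegative measure. Therefore
\[
  v_{\phi\phi}=-\frac1{2\pi}\int_0^\infty\frac{\sinh\tau\,\sin\phi}{(\cosh\tau-\cos\phi)^2}\,dm(T)<0,
\]
which is Theorem \ref{thm_concave} in infinite depth.

Now let $4\pi\le h<\infty$. We shall use $\abs{\sin n\phi}\le n\sin\phi$. It implies that the sine coefficients of a nonnegative function on $(0,\pi)$ satisfy $\abs{\beta_n}\le n\beta_1$. We also need the numerical bounds
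\begin{equation}\label{eqn_sums}
  \sum_{n\ge2}n^k\re^{-(n-1)\pi}<
  \begin{cases}0.192,&k=2,\\ 0.403,&k=3,\\ 0.867,&k=4.\end{cases}
\end{equation}

The first step is to show that $m$ grows by a definite factor on $[1,\pi]$. Let $\theta_n$ be the sine coefficients of $\theta(\cdot,0)$. By the Cauchy--Riemann equations,
\[
  \ell(t)=\theta_\phi(0,-t)=\sum_{n\ge1}n\theta_n\frac{\sinh n(h-t)}{\sinh nh}.
\]
At $t=\pi$, both $\sinh n(h-t)/\sinh nh$ and $\cosh n(h-t)/\sinh nh$ equal $\re^{-n\pi}$ up to a relative error less than $10^{-7}$. Hence \eqref{eqn_sums} gives
\[
  \ell(\pi)\ge0.8\,\theta_1\re^{-\pi},\qquad -\ell'(\pi)\le1.41\,\theta_1\re^{-\pi}.
\]
The last inequality in \eqref{eqn_p} now yields $p(\pi)^3\ge\frac12$. By the concavity of $p^2$, we have $p(T)^2\ge p(\pi)^2T/\pi$ for $T\le\pi$, and so
\[
  2T\,p(T)^{-3/2}+\sqrt{2T}\le2\sqrt2\,\pi+\sqrt{2\pi}<\sqrt{130}.
\]
If $m(1)>0$, then \eqref{eqn_growth} gives $m'/m\ge1/650$ on $[1,\pi]$. Whether or not $m(1)$ vanishes, we obtain
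\begin{equation}\label{eqn_gain}
  m(\pi)\ge1.003\,m(1).
\end{equation}

Next, let $\beta_n$ be the sine coefficients of $v(\cdot,h)$. Separation of variables in $R$ gives
\[
  v(\phi,0)=\sum_{n\ge1}\frac{\beta_n\sin n\phi}{2\cosh nh}
  +\frac1\pi\int_0^h\sum_{n\ge1}\frac{\sinh n(h-T)}{\cosh nh}\sin n\phi\;m(T)\,dT .
\]
For $0<\phi<\pi$ the kernel is smooth up to $T=0$. Differentiating twice and integrating by parts, we find
\begin{equation}\label{eqn_split}
  -v_{\phi\phi}(\phi,0)=\sum_{n\ge1}\frac{n^2\beta_n\sin n\phi}{2\cosh nh}+\frac1\pi\int_0^hH(T,\phi)\,dm(T)=:I_1+I_2,
\end{equation}
where
\[
  H(T,\phi)=\sum_{n\ge1}n\,c_n(T)\sin n\phi,\qquad c_n(T)=\frac{\cosh n(h-T)-1}{\cosh nh}.
\]
Since $\beta_1>0$ and $\cosh h/\cosh nh\le1.001\,\re^{-(n-1)h}$, \eqref{eqn_sums} shows that
\[
  I_1\ge\frac{\beta_1\sin\phi}{2\cosh h}\Bigl(1-1.001\sum_{n\ge2}n^4\re^{-(n-1)h}\Bigr)>0 .
\]

To estimate $I_2$, we distinguish two ranges of $T$. The inequality
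\[
  \cosh ns-1\le n^2\re^{(n-1)s}(\cosh s-1),\qquad s\ge0,
\]
gives $c_n\le1.001\,n^2\re^{-(n-1)T}c_1$. Hence $H\ge0$ for $T\ge\pi$, again by \eqref{eqn_sums}. For $0<T\le\pi$ we use
\[
  \abs{c_n(T)-\re^{-nT}}=\frac{1-\re^{-nh}\sinh nT}{\cosh nh}\le2\re^{-nh},
  \qquad 2\sum_{n\ge1}n^2\re^{-nh}<10^{-5},
\]
together with
\[
  \sum_{n\ge1}n\re^{-nT}\sin n\phi=\frac{\sinh T\sin\phi}{2(\cosh T-\cos\phi)^2}\ge j(T)\sin\phi,
  \qquad j(T)=\frac{\sinh T}{2(\cosh T+1)^2}.
\]
The function $j$ increases and then decreases, and it exceeds $0.036$ at $T=1$ and at $T=\pi$. Thus $H\ge-10^{-5}\sin\phi$ on $(0,1)$ and $H\ge0.03\sin\phi$ on $[1,\pi]$. By \eqref{eqn_gain},
\[
  \pi I_2\ge\Bigl\{0.03\,[m(\pi)-m(1)]-10^{-5}m(1)\Bigr\}\sin\phi\ge0 .
\]

It follows from \eqref{eqn_split} that $v_{\phi\phi}<0$ on the open top side of $D$. This harmonic function vanishes on the other three sides. At the crest of an extreme wave it is $O(\abs w^{-5/3})$, by \eqref{eqn_cauchy} below. The Phragm\'en--Lindel\"of principle allows any growth $o(\abs w^{-2})$ at a right-angled corner. Hence $v_{\phi\phi}<0$ in $D$. Together with \eqref{eqn_depth}, this proves Theorem \ref{thm_concave}.

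Theorem \ref{thm_conj} follows at once. On each streamline, $v$ is continuous on $[0,\pi]$, vanishes at both ends, and has $v_{\phi\phi}<0$ in between. Thus $v_\phi$ has exactly one zero, which depends analytically on $\psi$ by the implicit function theorem. A particle moves along its streamline with $d\phi/dt=-q^2$, so its vertical acceleration is $-q^2v_\phi$.

To prove Theorem \ref{thm_loc}, put $\rho=\re^\tau>1$ and $K=(\rho\re^{i\phi}-1)^{-1}$. Then \eqref{eqn_vphi} becomes
\[
  v_\phi=\frac1\pi\int_0^\infty\RE K\,dm,\qquad \RE K=\abs K^2(\rho\cos\phi-1).
\]
The integrand is negative if $\phi\ge\frac12\pi$ and positive if $\cos\phi\ge\re^\psi$. This gives the two bounds on $\phi_*$. Since $\partial_\psi K=K+K^2$, at $\phi=\phi_*$ we have
\[
  \int_0^\infty\RE K\,dm=0,\qquad v_{\phi\psi}=\frac1\pi\int_0^\infty\RE K^2\,dm .
\]
Expanding both sides verifies the identity
\[
  \cos\phi\,\RE K-(1-\cos\phi)\RE K^2=\abs K^4(\rho-1)\bigl[(\rho\cos\phi-1)^2+\rho\sin^2\phi\bigr].
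\]
Its right side is positive. Integrating against $dm$ at $\phi=\phi_*$ gives $v_{\phi\psi}<0$ there. Therefore $\phi_*'=-v_{\phi\psi}/v_{\phi\phi}<0$, which proves Theorem \ref{thm_loc}.

\section{Proof of the Monotonicity}\label{sec_mono}
It remains to prove Theorem \ref{thm_mono}. Throughout this section $0<h\le\infty$, and statements about $\psi=\pm h$ are omitted when $h=\infty$.

Since $v>0$ in $D$ and $v$ vanishes on the vertical sides and on the bed, Hopf's lemma and the Cauchy--Riemann equations give
\begin{equation}\label{eqn_hopf}
  p'(t)=v_\phi(0,-t)>0,\qquad \partial_\psi W\ge0\ \text{ on }\phi=\pi,\qquad \partial_\phi W\ge0\ \text{ on }\psi=-h .
\end{equation}

\subsection{Analytic Continuation}\label{ssec_cont}
For $0\le\psi\le h$, define the reflected velocity
\[
  P(w)=\overline{W(\bar w)}=\abs P\re^{-i\vartheta},\qquad \vartheta(\phi,\psi)=\theta(\phi,-\psi).
\]
Near the surface, away from stagnation points, $F=PW$ is holomorphic. On the surface it equals $q^2$, and \eqref{eqn_lc} says that $F'=i(1/W-1/P)$ there. This identity persists off the surface. Along vertical lines it becomes
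\begin{equation}\label{eqn_ode}
  F_\psi=\frac1P-\frac PF,\qquad F(\phi,0)=q(\phi,0)^2 .
\end{equation}
The coefficient $P$ is known for all $0\le\psi\le h$, so we can use \eqref{eqn_ode} to continue $W$. The next lemma is our version of the construction of \citet{pt2002,pt2004}.

\begin{lemma}\label{lem_cont}
For $0<\phi\le\pi$, the solution of \eqref{eqn_ode} exists and is nonzero on $0\le\psi\le h$. It lies in the closed first quadrant, and $\IM F$ is nondecreasing in $\psi$. The formula $W=F/P$ continues $W$ holomorphically to $R$, with
\begin{equation}\label{eqn_sector}
  0<\arg W<\tfrac12\pi,\qquad \abs W\le C(1+\abs\psi).
\end{equation}
The continuation is real on $\phi=\pi$ and has positive imaginary part on the open top side of $R$. For an extreme wave, $\abs F\le C\abs w^{2/3}$ and $\abs W\le C\abs w^{1/3}$ near $w=0$.
\end{lemma}

\begin{proof}
Let $0<\phi<\pi$ and write $F=a+ib$. Then
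\begin{align*}
  a_\psi&=\frac{\cos\vartheta}{\abs P}-\frac{\abs P}{\abs F^2}(a\cos\vartheta-b\sin\vartheta),\\
  b_\psi&=\frac{\sin\vartheta}{\abs P}+\frac{\abs P}{\abs F^2}(a\sin\vartheta+b\cos\vartheta).
\end{align*}
Recall that $0<\vartheta<\frac12\pi$ for $0\le\psi<h$. As long as $a>0$ and $b\ge0$, the function $b$ is strictly increasing. At a point where $a=0$ and $b>0$ we would have $a_\psi>0$, so $a$ cannot reach zero. Hence $F$ stays in the first quadrant and away from the origin.

On $\phi=\pi$ the equation is real, and $P$ is positive and nonincreasing by \eqref{eqn_hopf}. Since
\[
  (F-P^2)_\psi=\frac{F-P^2}{PF}-(P^2)_\psi,
\]
we have $F\ge P^2>0$ there.

In both cases $\abs F_\psi\le1/\abs P+\abs P/\abs F$, which implies
\begin{equation}\label{eqn_Fbound}
  \abs{F(\phi,\psi)}\le\abs{F(\phi,0)}+\int_0^\psi\frac{ds}{\abs P}+\Bigl(2\int_0^\psi\abs P\,ds\Bigr)^{1/2}.
\end{equation}
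Indeed, the difference of the two sides is initially zero and decreases wherever it is positive. This proves global existence. Together with \eqref{eqn_corner}, it also gives the stated upper bounds for $F$ and $W$.

The solution is real-analytic in $(\phi,\psi)$ and agrees with a holomorphic function near $\psi=0$. It is therefore holomorphic throughout. For $\psi>0$ we have $\arg W=\arg F+\vartheta\in(0,\pi)$, so $\arg W$ is a bounded positive harmonic function in $R$. The angle $\vartheta$ tends to zero on the top side and on the upper parts of the vertical sides. Thus $\limsup\arg W\le\frac12\pi$ at every finite boundary point, except possibly $w=0$. The maximum principle for bounded harmonic functions gives \eqref{eqn_sector}. On the top side, $P$ is positive and $b>0$, so $\IM W>0$.
\end{proof}

By symmetry, $W$ is now holomorphic in a neighborhood of $0$ slit along the ray $i[0,\infty)$. If $\psi\le0$, the disc with center $w$ and radius $\frac12\abs w$ avoids this ray. For an extreme wave, Cauchy's estimates therefore give
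\begin{equation}\label{eqn_cauchy}
  \abs{W'}\le C\abs w^{-2/3},\qquad \abs{W''}\le C\abs w^{-5/3}\qquad\text{for small $\abs w$ with }\psi\le0 .
\end{equation}

\subsection{Two Inequalities on the Crest Line}\label{ssec_crest}
The first inequality follows from \eqref{eqn_sector} by Alexandrov's reflection method.

\begin{lemma}\label{lem_reflect}
The function $p^2$ is concave on $(0,h)$.
\end{lemma}

\begin{proof}
The harmonic function $f=\IM W^2$ is positive in $R$ and bounded in $D$. It vanishes on the bed and on the vertical sides of $D$. Fix $t\in(0,h)$ and consider
\[
  \tilde f(\phi,\psi)=f(\phi,-2t-\psi)-f(\phi,\psi),\qquad 0<\phi<\pi,\quad -h<\psi<-t .
\]
The reflected points lie in $R$. The function $\tilde f$ is harmonic and bounded below, it vanishes on $\psi=-t$, and its lower limits on the other sides are nonnegative. Hence $\tilde f\ge0$.

Take $\psi=-t-\epsilon$ with $\epsilon>0$ small, divide by $\phi$, and let $\phi\to0$. Since $f_\phi(0,-s)=(p^2)'(s)$, we obtain $(p^2)'(t-\epsilon)\ge(p^2)'(t+\epsilon)$. Thus $(p^2)''(t)\le0$.
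\end{proof}

For the second inequality we compare \eqref{eqn_lc} with the solvable approximation of \citet{d1951}, in which $\sin\theta$ is replaced by $\frac13\sin3\theta$. The error in that approximation has a sign.

\begin{lemma}\label{lem_davies}
We have $\ell'\le-\ell/p^3$ on $(0,h)$.
\end{lemma}

\begin{proof}
Consider the holomorphic function
\[
  G=-3i\,\frac{W'}{W}-\frac1{W^3}\qquad\text{in }D.
\]
On the surface, \eqref{eqn_lc} gives
\[
  \IM G=\frac{\sin3\theta-3\sin\theta}{q^3}=-\frac{4\sin^3\theta}{q^3}\le0 .
\]
On the vertical sides $G$ is real. On the bed, $\IM G=-3W_\phi/W\le0$ by \eqref{eqn_hopf}. If $h=\infty$, then $G$ is bounded as $\psi\to-\infty$. At the crest of an extreme wave, $G=O(\abs w^{-1})$ by \eqref{eqn_corner} and \eqref{eqn_cauchy}. The Phragm\'en--Lindel\"of principle therefore gives $\IM G\le0$ in $D$.

Consequently $\partial_\psi\RE G=-\partial_\phi\IM G\ge0$ on the crest line. In other words, $G(-it)=3\ell-p^{-3}$ is nonincreasing in $t$. Its derivative is $3\ell'+3\ell/p^3$, and the lemma follows.
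\end{proof}

This completes the proof of \eqref{eqn_p}. In terms of
\[
  k=p^2p',\qquad J=-p^3p''/p',
\]
Lemma \ref{lem_reflect} says that $J\ge k$, and Lemma \ref{lem_davies} says that $J\ge1-k$. Adding the two, we obtain
\begin{equation}\label{eqn_J}
  J\ge k\qquad\text{and}\qquad J\ge\tfrac12 .
\end{equation}

\subsection{Proof of Theorem \ref{thm_mono}}\label{ssec_proof}
We first pass to the limit $\phi\to0^+$ in \eqref{eqn_ode}. Since $(F^2)_\psi=2(W-P)$, Lemma \ref{lem_cont} shows that the functions $F(\phi,\cdot)^2$ are uniformly bounded and uniformly Lipschitz on bounded intervals. On the closed first quadrant, $F$ is a continuous function of $F^2$. Hence, along some sequence $\phi_j\to0^+$, the functions $F(\phi_j,\cdot)$ converge locally uniformly on $[0,h)$ to a continuous function $F_0$.

Its imaginary part $b_0$ is nondecreasing, with $b_0(0)=0$. Also $P(iT)=p(T)$. Wherever $F_0\ne0$, we therefore have
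\begin{equation}\label{eqn_ode0}
  F_0'=\frac1p-\frac p{F_0},\qquad b_0'=\frac{p}{\abs{F_0}^2}\,b_0 .
\end{equation}
Set $m=b_0/p$. Then $v(\phi_j,T)\to m(T)$ for every $T\in(0,h)$. By Fatou's theorem, $v(0^+,T)=m(T)$ almost everywhere. The function $m$ is continuous, and $m(0^+)=0$. For an extreme wave, this last fact follows from $\abs W\le C\abs w^{1/3}$.

Let $T_c=\sup\{T\in[0,h):b_0(T)=0\}$. If $T_c=h$, then $m\equiv0$ and there is nothing more to prove. Suppose that $T_c<h$. Then $F_0(T_c)=0$, since otherwise the linear equation for $b_0$ in \eqref{eqn_ode0} would force $b_0$ to vanish beyond $T_c$. In particular, $T_c=0$ is possible only for an extreme wave.

On $(T_c,h)$ we have $m>0$, and \eqref{eqn_ode0} gives
\begin{equation}\label{eqn_mX}
  \frac{m'}m=(1-X)\frac p{\abs{F_0}^2},\qquad X:=\frac{p'\abs{F_0}^2}{p^2}>0 .
\end{equation}
We claim that
\begin{equation}\label{eqn_claim}
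  X\le\tfrac45\qquad\text{on }(T_c,h).
\end{equation}
Put $S=p^2/F_0$ and $\xi=\RE S$. Then $\abs S^2=k/X$ and $p^3F_0'/F_0=S-S^2$. Using $\RE S^2=2\xi^2-\abs S^2$, we compute
\begin{align}
  p^3(\log X)'&=-J-2k+2\RE(S-S^2)\nonumber\\
  &=-J+(2\xi-4\xi^2)+2k\Bigl(\frac1X-1\Bigr)\nonumber\\
  &\le-J+\frac14+2k\Bigl(\frac1X-1\Bigr).\label{eqn_key}
\end{align}

Suppose that \eqref{eqn_claim} fails at a point $T_1$, and choose $X_1\in(\frac45,1)$ with $X_1<X(T_1)$. Wherever $X\ge X_1$, \eqref{eqn_J} and \eqref{eqn_key} imply
\begin{equation}\label{eqn_barrier}
  p^3(\log X)'\le-J\Bigl(\frac52-\frac2{X_1}\Bigr)\le-\delta,\qquad \delta:=\frac54-\frac1{X_1}>0 .
\end{equation}
Hence $X$ increases as $T$ decreases from $T_1$. It follows that $X>X_1$, and that \eqref{eqn_barrier} holds, on all of $(T_c,T_1]$.

If $T_c>0$, this contradicts $F_0(T_c)=0$, which forces $X\to0$ at $T_c$. If $T_c=0$, the wave is extreme and $p^3\le CT$ near $0$. Integrating \eqref{eqn_barrier} then shows that $X\to\infty$ as $T\to0^+$. But \eqref{eqn_corner}, \eqref{eqn_cauchy} and Lemma \ref{lem_cont} give
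\[
  p\ge C^{-1}T^{1/3},\qquad p'\le CT^{-2/3},\qquad \abs{F_0}\le CT^{2/3},
\]
so $X$ is bounded near $0$. This contradiction proves \eqref{eqn_claim}.

By \eqref{eqn_mX} and \eqref{eqn_claim},
\begin{equation}\label{eqn_last}
  \frac{m'}{m}\ge\frac{p}{5\abs{F_0}^2}>0\qquad\text{on }(T_c,h).
\end{equation}
Since $m$ is continuous and vanishes on $(0,T_c]$, it is nondecreasing on $(0,h)$.

Finally, we apply the argument for \eqref{eqn_Fbound} to \eqref{eqn_ode0}, starting from $F_0(T_c)=0$. For $t\le T$, the monotonicity of $p$ and the concavity of $p^2$ give $p(T)\sqrt{t/T}\le p(t)\le p(T)$. Therefore
\[
  \abs{F_0(T)}\le\int_0^T\frac{dt}{p}+\Bigl(2\int_0^Tp\,dt\Bigr)^{1/2}\le\frac{2T}{p(T)}+\sqrt{2T\,p(T)} .
\]
Inserting this in \eqref{eqn_last} yields \eqref{eqn_growth}. The other assertions of Theorem \ref{thm_mono} are contained in Lemma \ref{lem_cont}, so the theorem is proved. \qed

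\end{document}
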